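\documentclass[12pt]{amsart}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand\Z{\mathbb{Z}}
\newcommand\kk{{\Bbbk}}
\newcommand\rat{\mathrm{rat}}
\newcommand\ev{\mathrm{ev}}
\newcommand\rss{\mathrm{ss}}
\newcommand\ab{\mathrm{ab}}
\newcommand\g{\mathfrak{g}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fl{\mathfrak{l}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\fsp{\mathfrak{sp}}
\newcommand\fgl{\mathfrak{gl}}
\newcommand\sm{\mathsf{m}}
\newcommand\sM{\mathsf{M}}
\newcommand\cE{\mathcal{E}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cL{\mathcal{L}}
\newcommand\cR{\mathcal{R}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\maxSpec}{maxSpec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

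\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}

\begin{document}

\title[Irreducible modules for equivariant map superalgebras]{A short classification of irreducible modules for equivariant map superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{17B65, 17B10}
\keywords{Basic classical Lie superalgebra, equivariant map superalgebra, evaluation module, Kac module, Galois extension}

\begin{abstract}
  Let a finite group $\Gamma$ act on a basic classical Lie superalgebra $\g$ and, freely, on an affine scheme $X$. For $\Gamma$ abelian and $X$ of finite type, Savage classified the irreducible finite dimensional modules for the Lie superalgebra of equivariant regular maps from $X$ to $\g$. We give a short, self-contained proof of his theorem. It rests on a bracket identity for the averaging map, a trace computation, and Nakayama's Lemma. It uses no highest weight theory, no description of ideals, and no previous classification for Lie algebras. The proof does not need $\Gamma$ to be abelian or $X$ to be of finite type, and it applies to $\fsl(n,n)$, $n \ge 1$, in the twisted setting as well.
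\end{abstract}

\maketitle \thispagestyle{empty}

\tableofcontents

\section{Introduction}

When a finite group $\Gamma$ acts on a Lie superalgebra $\g$ and on a scheme $X = \Spec A$, the equivariant regular maps from $X$ to $\g$ form the \emph{equivariant map superalgebra} $(\g \otimes A)^\Gamma$. The best known examples are the twisted and untwisted loop superalgebras, from which affine Lie superalgebras are built. If $\g$ is a Lie algebra, the study of irreducible finite dimensional modules goes back to Chari and Pressley (\cite{Cha86,CP86}), and a general classification was obtained by Neher, Savage and Senesi (\cite{NSS12}).

In the super setting, untwisted multiloop superalgebras were treated in \cite{RZ04,Rao13}. Savage (\cite[Thm.~8.10]{Sav14}) then gave the classification for $\g$ basic classical, $A$ finitely generated, and $\Gamma$ abelian and acting freely on $X$. If $\g_{\bar 0}$ is semisimple, the irreducible finite dimensional modules are evaluation modules. If $\g$ is of type I, they are irreducible quotients of generalized Kac modules. His proof develops highest weight theory for $\g \otimes A$, characterizes the quasifinite modules, and determines all ideals of $(\g \otimes A)^\Gamma$ using the grading by characters of $\Gamma$. It also relies on Kac's form of Lie's Theorem, on commutator computations in Kac modules, and on \cite{NSS12}. The remaining simple Lie superalgebras were handled by related methods in \cite{Bag15,CMS16,CM19}, and the answer in type I was made more explicit in \cite{CM21}, which takes Savage's theorem as its starting point.

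Here we prove the theorem (Theorem~\ref{thm:main}) without these ingredients. There are three main steps, each a few lines long.
\begin{itemize}
  \item An identity for the averaging map $\g \otimes A \to (\g \otimes A)^\Gamma$ shows that each irreducible finite dimensional module is annihilated by $(\g \otimes I)^\Gamma$ for an ideal $I$ of finite codimension. The Chinese Remainder Theorem then removes the group.
  \item If $\g_{\bar 0}$ is semisimple, a trace computation allows us to replace $I$ by its radical.
  \item If $\g$ is of type I, Nakayama's Lemma matches the irreducible modules for $\g \otimes A$ with those for $\g_{\bar 0} \otimes A$. The preceding step then applies to the semisimple part of $\g_{\bar 0}$.
\end{itemize}
Apart from textbook algebra, we quote only the facts about $\g$ listed in Section~\ref{subsec:super}. We never use that $\Gamma$ is abelian or that $A$ is finitely generated. One point in the statement needs care. In type I, the parameterization involves a choice of orbit representatives, and it can depend on this choice if $\Gamma$ does not preserve the $\Z$-grading of $\g$ (Remark~\ref{rem:dependence}). We prove that it is bijective for every choice.

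The parameter sets and the modules are those of \cite{Sav14}, and most of our tools are classical. Lemma~\ref{lem:galois} is due to Chase, Harrison and Rosenberg (\cite{CHR65}). Galois extensions were applied to the classification problem for twisted forms of current Lie algebras by Lau and Pianzola (\cite{LP13}), who proceed through maximal ideals. Passing to orbit representatives is the idea behind the untwisting functors of \cite{FKKS12}. The trace argument is Jacobson's (\cite[Ch.~II]{Jac62}), and Proposition~\ref{prop:kac} follows a familiar pattern for algebras with triangular decomposition (compare \cite{Kac78,HN91}). Our contribution is the way these are combined, and in particular the use of identity~\eqref{eq:key}. This identity makes equivariant the observation that $\{f \in A \mid (\g \otimes f)V = 0\}$ is an ideal when $\g$ is perfect (\cite[Lem.~3.6]{Sav14}).

Section~\ref{sec:prelim} contains two elementary lemmas, and Section~\ref{sec:EMSA} reduces the problem to the untwisted case. Kac modules and generalized evaluation modules are the subject of Sections~\ref{sec:kac} and~\ref{sec:eval}. The untwisted classification is in Section~\ref{sec:untwisted} and the twisted one in Section~\ref{sec:twisted}.

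\medskip

\paragraph{\textbf{Notation}} We work over an algebraically closed field $\kk$ of characteristic zero. We fix a commutative associative unital algebra $A$, put $X = \Spec A$, and write $X_\rat$ for the set of maximal ideals with residue field $\kk$. A finite group $\Gamma$ acts on $A$ and $\g$ by automorphisms, and its action on $\maxSpec A$ is assumed to be free. (For finitely generated $A$ we have $\maxSpec A = X_\rat$, so this is the freeness hypothesis of \cite{Sav14}.) Modules and submodules are $\Z_2$-graded and, as usual, a module is identified with its parity shift. An \emph{invariant subspace} of a module need not be graded. For a Lie superalgebra $\fl$, we write $\cR(\fl)$ for the set of isomorphism classes of irreducible finite dimensional $\fl$-modules.

\section{Preliminaries} \label{sec:prelim}

\subsection{Commutative algebras}

The \emph{support} $\Supp J$ of an ideal $J$ of $A$ is the set of maximal ideals containing it. Suppose $J$ has finite codimension. Then $\Supp J$ is a finite subset of $X_\rat$, and the decomposition of the Artinian ring $A/J$ into local rings reads
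\begin{equation} \label{eq:artin}
  A/J \cong \prod_{\sm \in \Supp J} A/J_\sm, \qquad \text{where } J_\sm = J + \sm^n \text{ for } n \gg 0.
\end{equation}
For $Y \subseteq X_\rat$, let $\cJ(Y)$ be the set of ideals of finite codimension with support in $Y$. It is closed under finite intersections. If $A$ is finitely generated, an ideal has finite codimension exactly when it has finite support.

\begin{lem}[{\cite[Thm.~1.3]{CHR65}}] \label{lem:galois}
  There are $a_1,\dots,a_r,b_1,\dots,b_r \in A$ such that $\sum_i a_i \gamma(b_i)$ equals $1$ for $\gamma = 1$ and $0$ for all other $\gamma \in \Gamma$.
\end{lem}

\begin{proof}
  Consider the algebra homomorphisms $\mu_\gamma \colon A \otimes A \to A$, $a \otimes b \mapsto a\gamma(b)$. Let $\gamma \ne 1$. A maximal ideal containing $d - \gamma(d)$ for all $d \in A$ would be fixed by $\gamma$, so we can write $1 = \sum_j c_j(d_j - \gamma(d_j))$. The element $z_\gamma = \sum_j (c_j \otimes d_j - c_j\gamma(d_j) \otimes 1)$ satisfies $\mu_1(z_\gamma) = 1$ and $\mu_\gamma(z_\gamma) = 0$. Take $\sum_i a_i \otimes b_i = \prod_{\gamma \ne 1} z_\gamma$.
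\end{proof}

\subsection{Lie superalgebras} \label{subsec:super}

From now on, $\g$ is a basic classical Lie superalgebra, $\fsl(n,n)$ with $n \ge 1$, or a semisimple Lie algebra (possibly zero). We count $\fsl(n,n)$ as being of type I. We need the following facts, which can be read off from Kac's classification (\cite[Ch.~2]{Kac77}). The Lie algebra $\g_{\bar 0}$ is reductive, $\g_{\bar 0} \subseteq [\g,\g]$, and one of the following holds.
\begin{enumerate}[label=(\Roman*)]
  \item \label{case:I} The superalgebra $\g$ is of type I. It then has a $\Z$-grading $\g = \g_{-1} \oplus \g_0 \oplus \g_1$ with $\g_0 = \g_{\bar 0}$, which we fix.
  \item \label{case:II} The superalgebra $\g$ is of type II or is a Lie algebra. Then some $h \in \g_{\bar 0}$ acts diagonalizably with integer eigenvalues on every finite dimensional $\g$-module, and has even eigenvalues on $\g_{\bar 0}$ and odd eigenvalues on $\g_{\bar 1}$.
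\end{enumerate}
Indeed, in type II, $\g_{\bar 0}$ has a direct summand $\fsp(2n)$ over which $\g_{\bar 1}$ is a sum of copies of the natural module ($n=1$ for $D(2,1;\alpha)$, $F(4)$ and $G(3)$). We take $h = \diag(I_n,-I_n) \in \fsp(2n)$, which is the semisimple element of an $\fsl_2$-triple. For a Lie algebra we take $h = 0$.

Pairwise supercommuting homogeneous nilpotent operators on a nonzero finite dimensional superspace have a nonzero common kernel. This follows by induction, since each of them preserves the kernels of the others.

\begin{lem} \label{lem:abelian}
  Let $V$ be finite dimensional and let $\fl \subseteq \fgl(V)$ be a Lie subsuperalgebra acting irreducibly. If $\fa$ is an ideal of $\fl$ with $[\fa,\fa] = 0$ and $\fa_{\bar 0} = [\fl_{\bar 0},\fa_{\bar 0}]$, then $\fa = 0$.
\end{lem}

\begin{proof}
  Let $x = [y,z]$ with $y \in \fl_{\bar 0}$ and $z \in \fa_{\bar 0}$. Since $z$ commutes with $x$, we have $x^j = [yx^{j-1},z]$, and so $\tr x^j = 0$, for all $j \ge 1$. Hence $x$ is nilpotent. The odd elements of $\fa$ square to zero. Thus $\fa$ is spanned by supercommuting homogeneous nilpotent operators. Their common kernel is nonzero, and it is a submodule because $\fa$ is an ideal. It is therefore all of $V$.
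\end{proof}

\section{Equivariant map superalgebras} \label{sec:EMSA}

The aim of this section is to identify the irreducible twisted modules with certain untwisted ones.

\begin{defin}[Equivariant map superalgebra]
  We give $\g \otimes A$ the bracket $[u \otimes f, v \otimes g] = [u,v] \otimes fg$ and the diagonal action of $\Gamma$. The \emph{equivariant map superalgebra} is the subsuperalgebra $(\g \otimes A)^\Gamma$ of fixed points.
\end{defin}

\begin{defin}[The sets $\cR_Y$]
  For a Lie superalgebra $\fl$ and $Y \subseteq X_\rat$, let $\cR_Y(\fl) \subseteq \cR(\fl \otimes A)$ consist of the modules annihilated by $\fl \otimes J$ for some $J \in \cJ(Y)$.
\end{defin}

Let $T = \sum_{\gamma \in \Gamma} \gamma \colon \g \otimes A \to (\g \otimes A)^\Gamma$ be the (unnormalized) averaging map. Then $T \circ \gamma = T$, and $T(\g \otimes I) = (\g \otimes I)^\Gamma$ for every $\Gamma$-invariant ideal $I$. With $a_i, b_i$ as in Lemma~\ref{lem:galois}, we have
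\begin{equation} \label{eq:key}
  T([u,v] \otimes fg) = \sum_{i=1}^r \big[ T(u \otimes a_i f),\, T(v \otimes b_i g) \big], \qquad u,v \in \g,\ f,g \in A.
\end{equation}
To see this, expand the right side as
\[
  \sum_{\gamma,\delta \in \Gamma} [\gamma u, \delta v] \otimes \gamma(f)\, \delta(g) \sum_i \gamma(a_i)\delta(b_i),
\]
and note that the inner sum is $1$ if $\gamma = \delta$ and $0$ otherwise.

\begin{prop} \label{prop:cofinite}
  Every irreducible finite dimensional $(\g \otimes A)^\Gamma$-module $V$ is annihilated by $(\g \otimes I)^\Gamma$ for some $\Gamma$-invariant ideal $I$ of finite codimension.
\end{prop}

\begin{proof}
  The set $I = \{f \in A \mid T([\g,\g] \otimes fA)V = 0\}$ is a $\Gamma$-invariant ideal. By~\eqref{eq:key}, it contains the kernel of the linear map
  \[
    A \to \Hom_\kk(\g, \End_\kk V)^{\oplus r}, \qquad f \mapsto \big( u \mapsto T(u \otimes a_i f)|_V \big)_{i=1}^r,
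  \]
  so it has finite codimension. Since $\g_{\bar 0} \subseteq [\g,\g]$, the image $\fa$ of $(\g \otimes I)^\Gamma = T(\g \otimes I)$ in $\fgl(V)$ has zero even part. Hence $[\fa,\fa] = 0$, and $\fa = 0$ by Lemma~\ref{lem:abelian}. (This last step is only needed for $\fsl(1,1)$, as all the other $\g$ are perfect.)
\end{proof}

\begin{prop} \label{prop:untwist}
  If $Y \subseteq X_\rat$ contains exactly one point of each $\Gamma$-orbit, then restriction is a bijection $\cR_Y(\g) \to \cR\big((\g \otimes A)^\Gamma\big)$.
\end{prop}

\begin{proof}
  Let $J \in \cJ(Y)$, and let $\pi_J \colon (\g \otimes A)^\Gamma \to \g \otimes A/J$ be the natural map. The ideals $\gamma J$, $\gamma \in \Gamma$, have disjoint supports, so there is an $e \in 1 + J$ lying in $\gamma J$ for all $\gamma \ne 1$. Then $T(u \otimes ef) \equiv u \otimes f$ modulo $\g \otimes J$, so $\pi_J$ is surjective. Any two modules in $\cR_Y(\g)$ are modules for a common $\g \otimes A/J$. Restriction therefore preserves irreducibility and is injective.

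  Now let $V \in \cR\big((\g \otimes A)^\Gamma\big)$. Take $I$ as in Proposition~\ref{prop:cofinite} and put $J = \bigcap_{\sm \in Y \cap \Supp I} I_\sm \in \cJ(Y)$. Since $\gamma I_\sm = I_{\gamma\sm}$, we have $\bigcap_\gamma \gamma J = I$ by~\eqref{eq:artin}. A $\Gamma$-fixed element of $\g \otimes J$ lies in every $\g \otimes \gamma J$, so $\ker \pi_J = (\g \otimes I)^\Gamma$. Thus $V$ is the pullback along $\pi_J$ of an irreducible $(\g \otimes A/J)$-module.
\end{proof}

\section{Kac modules} \label{sec:kac}

Throughout this section, $\g$ is of type I.

\begin{defin}[The modules $\bar V(M)$]
  For $M \in \cR(\g_0 \otimes A)$, we extend the action by $(\g_1 \otimes A)M = 0$ and set
  \[
    \bar V(M) = U(\g \otimes A) \otimes_{U((\g_0 \oplus \g_1) \otimes A)} M.
  \]
\end{defin}

\begin{prop} \label{prop:kac}
  \begin{enumerate}
    \item \label{item:head} The module $\bar V(M)$ has a unique irreducible quotient $V(M)$. This quotient has no nonzero proper invariant subspace, and $V(M)/(\g_{-1} \otimes A)V(M) \cong M$.
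    \item \label{item:bij} For any $Y \subseteq X_\rat$, the map $M \mapsto V(M)$ is a bijection $\cR_Y(\g_0) \to \cR_Y(\g)$.
  \end{enumerate}
\end{prop}

\begin{proof}
  \ref{item:head} Write $\bar V = \bar V(M)$. Let $\Lambda = U(\g_{-1} \otimes A)$, an exterior algebra, and let $\Lambda_+$ be its augmentation ideal. By the PBW Theorem, $\bar V = \Lambda \otimes M$. So $\bar V$ is finitely generated over $\Lambda$, and $\bar V/\Lambda_+ \bar V \cong M$ as $(\g_0 \otimes A)$-modules. Suppose an invariant subspace $N$ is not contained in $\Lambda_+ \bar V$. Then $N + \Lambda_+ \bar V = \bar V$, since $M$ is irreducible. Every element of $\Lambda_+$ is nilpotent, so Nakayama's Lemma gives $N = \bar V$. Hence the sum of all proper invariant subspaces lies in $\Lambda_+ \bar V$. This sum is stable under the parity operator, so it is a submodule, and the quotient by it has all the stated properties.

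  \ref{item:bij} Suppose $(\g_0 \otimes J)M = 0$ with $J \in \cJ(Y)$. Inducing over $A/J$ instead of $A$ gives the quotient $U(\g_{-1} \otimes A/J) \otimes M$ of $\bar V(M)$, which is nonzero, finite dimensional, and annihilated by $\g \otimes J$. It maps onto $V(M)$ by~\ref{item:head}, so $V(M) \in \cR_Y(\g)$. Part~\ref{item:head} also gives injectivity.

  If $V \in \cR_Y(\g)$, then $\g_1 \otimes A$ acts on $V$ by anticommuting operators of square zero. Their common kernel is a nonzero $(\g_0 \otimes A)$-submodule. Any irreducible submodule $M$ of it lies in $\cR_Y(\g_0)$, and the inclusion $M \subseteq V$ extends to a surjection $\bar V(M) \to V$. Thus $V \cong V(M)$.
\end{proof}

\section{Generalized evaluation modules} \label{sec:eval}

We return to an arbitrary $\g$ as in Section~\ref{subsec:super}.

\begin{defin}[Generalized evaluation module]
  Let $\sM \subseteq X_\rat$ be finite. For $\sm \in \sM$, let $V_\sm$ be a finite dimensional $(\g \otimes A/\sm^{n_\sm})$-module, where $n_\sm \ge 1$. The $(\g \otimes A)$-module $\bigotimes_{\sm \in \sM} V_\sm$, or its restriction to $(\g \otimes A)^\Gamma$, is a \emph{generalized evaluation module}. It is an \emph{evaluation module} if all $n_\sm = 1$.
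\end{defin}

An outer tensor product of irreducible modules for Lie superalgebras can be reducible. The next lemma rules this out in our situation.

\begin{lem} \label{lem:burnside}
  If $B$ is a finite dimensional commutative unital algebra and $V \in \cR(\g \otimes B)$, then $U(\g \otimes B) \to \End_\kk V$ is surjective.
\end{lem}

\begin{proof}
  By Burnside's Theorem, it is enough to see that $V$ has no nonzero proper invariant subspace. In case~\ref{case:I}, this is Proposition~\ref{prop:kac} with $A = B$ and $Y = X_\rat$. In case~\ref{case:II}, let $\tau$ act as $(-1)^j$ on the $j$-eigenspace of $h \otimes 1$ in $V$, and let $\sigma$ be the parity operator. Both are even involutions that commute with $\g_{\bar 0} \otimes B$ and anticommute with $\g_{\bar 1} \otimes B$. So $\sigma\tau$ is a scalar by Schur's Lemma. Thus $\sigma$, like $\tau$, is a polynomial in $h \otimes 1$, and every invariant subspace is graded.
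\end{proof}

The following is now a standard deduction (compare \cite[\S8]{Che95}).

\begin{prop} \label{prop:tensor}
  For an ideal $J$ of finite codimension, the tensor product is a bijection
  \[
    \prod_{\sm \in \Supp J} \cR(\g \otimes A/J_\sm) \to \cR(\g \otimes A/J).
  \]
  In particular, every module in $\cR_Y(\g)$ is a generalized evaluation module.
\end{prop}

\begin{proof}
  By~\eqref{eq:artin}, $U = U(\g \otimes A/J)$ is the tensor product of the superalgebras $U_\sm = U(\g \otimes A/J_\sm)$. Given $V_\sm \in \cR(\g \otimes A/J_\sm)$, Lemma~\ref{lem:burnside} shows that $U$ maps onto $\bigotimes_\sm \End_\kk V_\sm = \End_\kk (\bigotimes_\sm V_\sm)$. So $\bigotimes_\sm V_\sm$ is irreducible. It determines each $V_\sm$, being a sum of copies of $V_\sm$ as a $U_\sm$-module.

  Conversely, let $V \in \cR(\g \otimes A/J)$. For each $\sm$, choose an irreducible $U_\sm$-submodule $V_\sm \subseteq V$, and let $P_\sm \subseteq U_\sm$ be its annihilator. Since $P_\sm U = U P_\sm$, the vectors annihilated by $P_\sm$ form a nonzero $U$-submodule, and so $P_\sm V = 0$. Hence $V$ is an irreducible module for the matrix superalgebra $\bigotimes_\sm U_\sm/P_\sm = \End_\kk(\bigotimes_\sm V_\sm)$, and $V \cong \bigotimes_\sm V_\sm$. The last assertion holds because $J_\sm$ contains a power of $\sm$.
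\end{proof}

\section{Classification of irreducible untwisted modules} \label{sec:untwisted}

In this section $Y$ is any subset of $X_\rat$. We write $\g_{\bar 0} = \g_{\bar 0}^\ab \oplus \g_{\bar 0}^\rss$ for the decomposition of $\g_{\bar 0}$ into its center and its semisimple part.

\begin{defin}[The sets $\cE(Y,\g)$ and $\cL(Y,\g_{\bar 0}^\ab)$]
  Let $\cE(Y,\g)$ be the set of functions $\Psi \colon Y \to \cR(\g)$ whose value is the trivial module at all but finitely many points. For such $\Psi$, we have the evaluation module $\ev_\Psi = \bigotimes_{\sm \in Y} \Psi(\sm)$, where $\g \otimes A$ acts on $\Psi(\sm)$ through $\ev_\sm \colon \g \otimes A \to \g \otimes A/\sm = \g$. Let $\cL(Y,\g_{\bar 0}^\ab)$ be the space of linear forms on $\g_{\bar 0}^\ab \otimes A$ that vanish on $\g_{\bar 0}^\ab \otimes J$ for some $J \in \cJ(Y)$. When $Y = X_\rat$, we write $X$ in place of $Y$.
\end{defin}

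\begin{theo} \label{thm:semisimple}
  If $\g_{\bar 0}$ is semisimple, then $\Psi \mapsto \ev_\Psi$ is a bijection $\cE(Y,\g) \to \cR_Y(\g)$.
\end{theo}

\begin{proof}
  For a finite set $\sM \subseteq Y$, put $I_\sM = \bigcap_{\sm \in \sM} \sm$. By Proposition~\ref{prop:tensor}, $\Psi \mapsto \ev_\Psi$ is a bijection from the functions that are trivial outside $\sM$ to $\cR(\g \otimes A/I_\sM)$. It therefore suffices to show that each $V \in \cR_Y(\g)$ is annihilated by some $\g \otimes I_\sM$.

  Choose $J \in \cJ(Y)$ with $(\g \otimes J)V = 0$, and let $\sM = \Supp J$. A power of $I_\sM$ lies in $J$, so there is a least $n \ge 1$ with $(\g \otimes I_\sM^n)V = 0$. Suppose $n \ge 2$, and let $\fa \subseteq \fl \subseteq \fgl(V)$ be the images of $\g \otimes I_\sM^{n-1}$ and $\g \otimes A$. Then $[\fa,\fa] = 0$ because $2(n-1) \ge n$, and $\fa_{\bar 0} = [\fl_{\bar 0},\fa_{\bar 0}]$ because $\g_{\bar 0} = [\g_{\bar 0},\g_{\bar 0}]$. Lemma~\ref{lem:abelian} gives $\fa = 0$, contradicting the choice of $n$. So $n = 1$.
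\end{proof}

\begin{theo} \label{thm:typeI}
  If $\g$ is of type I, then $(\theta,\Psi) \mapsto V(\theta \otimes \ev_\Psi)$ is a bijection $\cL(Y,\g_{\bar 0}^\ab) \times \cE(Y,\g_{\bar 0}^\rss) \to \cR_Y(\g)$.
\end{theo}

\begin{proof}
  By Schur's Lemma, the central summand $\g_{\bar 0}^\ab \otimes A$ of $\g_0 \otimes A$ acts by a linear form on each irreducible finite dimensional module. Hence $(\theta,W) \mapsto \theta \otimes W$ is a bijection $\cL(Y,\g_{\bar 0}^\ab) \times \cR_Y(\g_{\bar 0}^\rss) \to \cR_Y(\g_0)$. Now apply Theorem~\ref{thm:semisimple} to $\g_{\bar 0}^\rss$, and then Proposition~\ref{prop:kac}\ref{item:bij}.
\end{proof}

\section{Classification of irreducible twisted modules} \label{sec:twisted}

We now fix a set $Y \subseteq X_\rat$ containing exactly one point of each $\Gamma$-orbit. The group $\Gamma$ preserves $\g_{\bar 0}^\ab$ and $\g_{\bar 0}^\rss$. It acts on representations and on linear forms by $\rho \mapsto \rho \circ \gamma^{-1}$. Let $\cE(X,\g)^\Gamma$ and $\cE(X,\g_{\bar 0}^\rss)^\Gamma$ be the sets of equivariant functions, and let $\cL(X,\g_{\bar 0}^\ab)^\Gamma$ be the space of invariant forms. By~\eqref{eq:artin},
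\begin{equation} \label{eq:L-sum}
  \cL(X,\g_{\bar 0}^\ab) = \bigoplus_{\sm \in X_\rat} \cL(\{\sm\},\g_{\bar 0}^\ab),
\end{equation}
and $\gamma$ carries the summand at $\sm$ onto the summand at $\gamma\sm$. We write $\theta_Y$ for the sum of the components of $\theta$ at the points of $Y$, and $\Psi_Y$ for the restriction of $\Psi$ to $Y$.

\begin{defin}[The modules $\ev^\Gamma_\Psi$ and $V^\Gamma(\theta,\Psi)$]
  For $\Psi \in \cE(X,\g)^\Gamma$, let $\ev^\Gamma_\Psi$ be the restriction of $\ev_{\Psi_Y}$ to $(\g \otimes A)^\Gamma$. For $\g$ of type I, $\theta \in \cL(X,\g_{\bar 0}^\ab)^\Gamma$ and $\Psi \in \cE(X,\g_{\bar 0}^\rss)^\Gamma$, let $V^\Gamma(\theta,\Psi)$ be the restriction of $V(\theta_Y \otimes \ev_{\Psi_Y})$ to $(\g \otimes A)^\Gamma$.
\end{defin}

\begin{theo} \label{thm:main}
  Let $\g$ be a basic classical Lie superalgebra or $\fsl(n,n)$, $n \ge 1$, and let the finite group $\Gamma$ act on $\g$ and $A$, freely on $\maxSpec A$. Then every irreducible finite dimensional $(\g \otimes A)^\Gamma$-module is a generalized evaluation module, and these modules are enumerated as follows.
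  \begin{enumerate}
    \item \label{item:main-ss} If $\g_{\bar 0}$ is semisimple, there is a bijection
      \[
        \cE(X,\g)^\Gamma \to \cR\big((\g \otimes A)^\Gamma\big), \qquad \Psi \mapsto \ev^\Gamma_\Psi.
      \]
      In particular, all of them are evaluation modules.
    \item \label{item:main-I} If $\g$ is of type I, there is a bijection
      \[
        \cL(X,\g_{\bar 0}^\ab)^\Gamma \times \cE(X,\g_{\bar 0}^\rss)^\Gamma \to \cR\big((\g \otimes A)^\Gamma\big), \qquad (\theta,\Psi) \mapsto V^\Gamma(\theta,\Psi).
      \]
  \end{enumerate}
\end{theo}

\begin{proof}
  The first assertion follows from Propositions~\ref{prop:untwist} and~\ref{prop:tensor}. Since $\Gamma$ acts freely, each finitely supported function on $Y$ extends uniquely to an equivariant function on $X_\rat$. Likewise, by~\eqref{eq:L-sum}, $\theta \mapsto \theta_Y$ is a bijection $\cL(X,\g_{\bar 0}^\ab)^\Gamma \to \cL(Y,\g_{\bar 0}^\ab)$. Each map in the statement is thus a composite of three bijections: restriction of the parameters to $Y$, the map of Theorem~\ref{thm:semisimple} or~\ref{thm:typeI}, and the map of Proposition~\ref{prop:untwist}.
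\end{proof}

Taking $\Gamma$ trivial and $Y = X_\rat$ recovers the untwisted classification of \cite[Thms.~7.1 and~7.2]{Sav14}. We close by describing the role of $Y$.

\begin{rem} \label{rem:independence}
  For $x \in (\g \otimes A)^\Gamma$ we have $\ev_{\gamma\sm}(x) = \gamma\, \ev_\sm(x)$, so the map in~\ref{item:main-ss} does not depend on $Y$. Neither does the map in~\ref{item:main-I} when $\Gamma$ preserves the $\Z$-grading. Indeed, let $Y' = \{\gamma_\sm \sm \mid \sm \in Y\}$ be another choice. Take $J \in \cJ(Y)$ such that $\g_0 \otimes J$ annihilates $M = \theta_Y \otimes \ev_{\Psi_Y}$, and put $J' = \bigcap_{\sm \in \Supp J} \gamma_\sm J_\sm$. Then $\varphi = \bigoplus_\sm \gamma_\sm \colon \g \otimes A/J \to \g \otimes A/J'$ is a $\Z$-graded isomorphism with $\varphi \circ \pi_J = \pi_{J'}$. It carries $M$ to $M' = \theta_{Y'} \otimes \ev_{\Psi_{Y'}}$, and hence $V(M)$ to $V(M')$.
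\end{rem}

\begin{rem} \label{rem:dependence}
  In \cite[Def.~8.9]{Sav14}, $V^\Gamma(\theta,\Psi)$ is said to be independent of the representatives for every $\Gamma$. This can fail, so in general $Y$ must be fixed once and for all. Let $\g = \fsl(2,1)$, and let $\Gamma \cong \Z/4\Z$ be generated by the negative supertranspose $\gamma$, which interchanges $\g_1$ and $\g_{-1}$. Let $\gamma$ act on $A = \kk[t^{\pm 1}]$ by $t \mapsto \sqrt{-1}\,t$, and fix $\sm \in X_\rat$. The natural module $W = \kk^{2|1}$ is the sum of two irreducible $\g_0$-modules, one annihilated by $\g_1$ and the other by $\g_{-1}$. Placing these at $\sm$ and extending equivariantly gives two different parameters $(\theta,\Psi)$ and $(\theta',\Psi')$. The pullback of $W$ along $\ev_\sm$ is $V^\Gamma(\theta,\Psi)$ if $\sm \in Y$, and it is $V^\Gamma(\theta',\Psi')$ if $\gamma\sm \in Y$. The two choices therefore give different bijections.
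\end{rem}

\end{document}
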